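\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tate}{Tate}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Congruences for meromorphic modular forms]{Meromorphic modular forms, ordinary poles, and Ramanujan-type congruences}
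\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Ramanujan-type congruence modulo a prime $p$ for a meromorphic modular form of level one comes from a holomorphic modular form. More precisely, on each $p$-adic square class that the progression meets, the form must lose all of its poles outside the supersingular locus. When such a pole survives, the progression contains $\gg\sqrt X$ indices up to $X$ with non-zero coefficient, and $\gg X^{2/3}/\log X$ of them for arbitrarily large $X$. As an application, we determine all primes modulo which eight classical quotients of Eisenstein series satisfy a congruence on some arithmetic progression. For $1/E_2$ these primes are $2$, $3$, and $7$.
\end{abstract}

\maketitle

\section{Introduction}

A series $f=\sum_n a(n)q^n$ is said to satisfy a \emph{Ramanujan-type congruence} modulo a prime $p$ if there are integers $r$ and $t\geq1$ such that
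\begin{equation}\label{eq:cong}
a(tn+r)\equiv0\pmod p\qquad\text{for all }n.
\end{equation}
For modular forms without poles in the upper half-plane, such congruences have been studied extensively. By work of Serre \cite{Ser}, a holomorphic form of integral weight satisfies infinitely many of them modulo every prime. A pole at a cusp restricts the possible progressions. This is the mechanism behind Radu's theorems on the partition function \cite{Rad1,Rad2} and their extension by Ahlgren and Kim \cite{AK}.

Much less is known when $f$ has poles in the upper half-plane. The classical examples are quotients of the Eisenstein series $E_2,E_4,E_6$, whose coefficients were studied by Hardy and Ramanujan \cite{HR} and in Ramanujan's letters (see \cite{BBY}). Berndt and Yee \cite{BY} found congruences for these quotients modulo powers of $3$ and $7$; for instance, the coefficients of $1/E_6$ satisfy $a(8n+4)\equiv0\pmod{49}$. Mahlburg \cite{Mah} found further congruences by reducing such quotients to holomorphic forms. In the opposite direction, Dewar \cite{Dew} proved that a non-constant product $E_2^aE_4^bE_6^c$ with $a\geq0$ satisfies \eqref{eq:cong} with $t=p$ for only finitely many $p$. His theorem does not apply to $1/E_2$, and it leaves open all other moduli $t$. In particular, it leaves open which primes admit a congruence at all.

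In this paper we answer this question. Fix a prime $p$, and for even $k$ let $\cM_k\subset\F_p((q))$ be the space of meromorphic modular forms modulo $p$ of weight $k$ and level one (see Section \ref{sec:modp}). These spaces contain the reductions of all meromorphic modular forms on $\SL_2(\Z)$ with $p$-integral rational coefficients, and also the reductions of all products $E_2^aE_4^bE_6^c$ with $a,b,c\in\Z$. We call an element of $\cM_k$ \emph{polar} if it has a pole at the cusp or at an ordinary elliptic curve. An element that is not polar is the reduction of a holomorphic modular form.

A \emph{square class} is a set of the form $\cS=\Z\cap n_0(\Z_p^\times)^2$, where $n_0$ is a non-zero integer. All of its elements have the same $p$-adic valuation $v$. For $f=\sum_na(n)q^n\in\cM_k$ we put
\[
f_\cS:=\sum_{n\in\cS}a(n)q^{n/p^v},
\]
which again lies in $\cM_k$, and
\[
\cN_f(X;r,t):=\#\{1\leq n\leq X:\ n\equiv r\ (\mathrm{mod}\ t),\ a(n)\neq0\}.
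\]
Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $p$ be any prime and let $f\in\cM_k$. Let $\cS$ be a square class that meets the progression $r\pmod t$.
\begin{enumerate}
\item If $f_\cS$ is polar, then for all large $X$ we have
\[
\cN_f(X;r,t)\gg\sqrt X.
\]
Moreover, for every large $Z$ there is an $X\in[Z,Z^4]$ with
\[
\cN_f(X;r,t)\gg\frac{X^{2/3}}{\log X}.
\]
\item If $f_\cS$ is not polar, then $a(n)=0$ for all $n\in\cS$ outside a set of density zero, and $f$ satisfies a Ramanujan-type congruence on a subprogression of $r\pmod t$.
\end{enumerate}
The implied constants may depend on $f,p,\cS,r$, and $t$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Part (2) follows quickly from Serre's theorem. The content of Theorem \ref{thm:main} is that there is no other source of congruences: if \eqref{eq:cong} holds, then $f_\cS$ is the reduction of a holomorphic form for every $\cS$ that meets the progression.

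\item The new case of part (1) is that of a pole at an ordinary curve. We include the cusp because it costs little. For weakly holomorphic forms there are earlier counting results, such as those of Bella\"iche, Green, and Soundararajan \cite{BGS} and the bound $X^{4/5}/\log X$ of Wang \cite{Wang} for the parity of the partition function.

\item We do not obtain the exponent $2/3$ for all large $X$. The reason is explained after the proof.
\end{enumerate}
\end{remarks}

For $p\geq5$, the condition in Theorem \ref{thm:main} can usually be read off from $f$ itself. The expression $f\,dq/q$ is a differential on the Igusa curve, so it makes sense to ask whether its residue at an ordinary elliptic curve vanishes (see Section \ref{sec:igusa}).

\begin{theorem}\label{thm:res}
Let $p\geq5$ and let $f\in\cM_k$.
\begin{enumerate}
\item Suppose that at some ordinary curve, $f$ has a pole of order at most $\frac{p-1}2$ with non-zero residue; any simple pole at an ordinary curve qualifies. Then $f$ satisfies no Ramanujan-type congruence modulo $p$, and the bounds of Theorem \ref{thm:main} {\rm(1)} hold in every arithmetic progression.
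\item If the residue of $f$ vanishes at every ordinary curve, then $f$ satisfies a Ramanujan-type congruence modulo $p$.
\end{enumerate}
\end{theorem}

As an application, we settle the existence question for the following quotients of Eisenstein series.

\begin{theorem}\label{thm:eis}
Each series below satisfies a Ramanujan-type congruence modulo a prime $p$ if and only if $p$ is as indicated.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
\text{series}&\text{primes}\\ \hline
1/E_2& p\in\{2,3,7\}\\
1/E_4,\quad E_6/E_4& p\not\equiv1\pmod 3\\
1/E_6,\quad E_4/E_6& p\not\equiv1\pmod 4\\
E_2/E_4,\quad E_2/E_6,\quad E_2^2/E_6&\text{all }p
\end{array}
\]
For all other primes, the bounds of Theorem \ref{thm:main} {\rm(1)} hold in every arithmetic progression.
\end{theorem}

The proof of Theorem \ref{thm:main} treats the two parts of the modulus $t$ differently. For the part prime to $p$, the restriction of $f$ to a progression is a sum over isogenies, and we find a point at which exactly one term has a pole. This uses the behaviour of endomorphism rings under isogeny, familiar from Kohel's thesis \cite{Koh}. Poles at CM points were also used by Ono and Swaminathan \cite{OS} to prove non-vanishing modulo $2$.

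For the $p$-part, we follow Radu in using the $q$-expansion principle to move between residue classes in one square class. We then bound the first exponents in these classes by taking a norm. The idea of taking this norm, and of amplifying the result by Hecke operators, is due to Wang \cite{Wang}, who carried it out for polynomials in $1/\eta(24\tau)$ over $\F_2$ by means of theta identities. We need a version for every prime and with arbitrary poles, which we obtain by lifting to characteristic zero and lowering the level.

Finally, Theorem \ref{thm:res} shows that congruences detect supersingular reduction. Let $E/\Q$ be an elliptic curve with $j(E)\neq0,1728$. For all but finitely many $p$, the series $1/(j(\tau)-j(E))$ satisfies a Ramanujan-type congruence modulo $p$ exactly when $E$ is supersingular at $p$. By Elkies' theorem \cite{Elk}, there are infinitely many such primes.

\subsection*{Outline}
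Section \ref{sec:prelim} contains the background on modular forms modulo $p$. In Section \ref{sec:sections} we study the restrictions of a polar form to arithmetic progressions and prove the norm estimate. Theorems \ref{thm:main}, \ref{thm:res}, and \ref{thm:eis} are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q=e^{2\pi i\tau}$, $\theta=q\frac{d}{dq}$, and $\left(\sum a(n)q^n\right)|U_p=\sum a(pn)q^n$. The least exponent occurring in a non-zero Laurent series $g$ is denoted by $\ord g$.

\subsection{Meromorphic modular forms modulo $p$}\label{sec:modp}
We refer to \cite{Katz,KM,SwD} for the facts in this subsection. Let $M_k\subset\F_p[[q]]$ be the space of reductions of holomorphic modular forms of weight $k$ on $\SL_2(\Z)$ with integer coefficients. For even $k$ we define
\[
\cM_k:=\{F/G:\ F\in M_{k+w},\ 0\neq G\in M_w\ \text{for some }w\}.
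\]
A quotient of two elements of $M_w$ is a rational function of $j$ of degree at most $w/12$.

If $p\geq5$, then $M_k$ consists of the isobaric polynomials of weight $k$ in $E_4$ and $E_6$. We have $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2\pmod p$, and $\theta M_k\subset M_{k+p+1}$. Hence $\cM_k$ depends only on $k$ modulo $p-1$, and $\theta\cM_k\subset\cM_{k+2}$. If $p\leq3$, then $E_2\equiv E_4\equiv E_6\equiv1$ and $j\equiv1/\Delta$, so that $\cM_k=\F_p(\Delta)$ for every even $k$. In all cases we may therefore assume that $k\geq4$.

Following Katz, we view $F/G$ as a meromorphic function of pairs $(E,\omega)$, where $E$ is an elliptic curve in characteristic $p$ and $\omega$ is a non-zero invariant differential. Its $q$-expansion is its value at $(\Tate(q),dz/z)$, where $\Tate(q)=\mathbb{G}_m/q^\Z$. For $N\geq3$ prime to $p$, let $Y(N)$ be the curve over $\Fb$ which classifies elliptic curves with a basis $(P_1,P_2)$ of the $N$-torsion having a prescribed Weil pairing. It is smooth and connected. The order of $F/G$ at a curve $E/\Fb$ is its order at any point of $Y(N)$ above $E$, and does not depend on $N$.

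Two non-zero forms with the same $q$-expansion differ by a power of the Hasse invariant, which vanishes exactly at the supersingular curves. Thus the order of $f\in\cM_k$ at an ordinary curve depends only on the series $f$.

For $p\geq5$, an isobaric polynomial factors over $\Fb$ into copies of $E_4$, $E_6$, $\Delta$, and $E_4^3-j_0\Delta$ with $j_0\neq0,1728$. Each factor has a single simple zero, at $j=0$, $j=1728$, the cusp, and $j=j_0$ respectively. The Hasse invariant is $E_{p-1}$. So if $f$ is not polar, then $E_{p-1}^mf$ is a polynomial in $E_4$ and $E_6$ for large $m$. For $p\leq3$ the only supersingular invariant is $j=0$, so a form that is not polar is a polynomial in $\Delta$. In both cases, a form that is not polar lies in $M_{k'}$ for some $k'$.

\begin{lemma}\label{lem:stable}
If $f\in\cM_k$, then $f|U_p\in\cM_k$, and $f_\cS\in\cM_k$ for every square class $\cS$.
\end{lemma}

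\begin{proof}
Write $f=F/G$. Since $G^p=G(q^p)$, we have $f|U_p=\left((FG^{p-1})|U_p\right)/G$. On holomorphic forms of weight at least $2$, the operator $U_p$ agrees with the Hecke operator $T_p$ modulo $p$. This proves the first claim, and reduces the second to classes $\cS$ of integers prime to $p$.

If $p\geq5$, then $\cS=\{n:(\frac np)=\varepsilon\}$ for a sign $\varepsilon$, and
\begin{equation}\label{eq:fS}
f_\cS=\tfrac12\left(\theta^{p-1}+\varepsilon\,\theta^{\frac{p-1}2}\right)f\in\cM_k.
\end{equation}
If $p=2$ or $3$, put $e=8$ or $3$ respectively. Then $\cS$ is a residue class modulo $e$, and all exponents of $\Delta$ modulo $p$ are $1$ modulo $e$. Write $f=\sum_{0\leq i<e}\Delta^iG_i^e$ with $G_i\in\F_p(\Delta)$. The $i$-th term is the part of $f$ with exponents $i$ modulo $e$, so $f_\cS$ is one of these terms.
\end{proof}

\subsection{The Igusa curve and residues}\label{sec:igusa}
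Let $p\geq5$, and let $I$ be the Igusa cover of the ordinary locus of $Y(3)$; see \cite[Chapter 12]{KM} and \cite[Section 5]{Gro}. It is a connected \'etale cover of degree $p-1$. It carries a nowhere vanishing form $\xi$ of weight one, with $q$-expansion $1$, such that $\xi^{p-1}$ is the Hasse invariant. We identify $f\in\cM_k$ with the rational function $f/\xi^k$ on $I$.

The Kodaira--Spencer isomorphism turns $\xi^2$ into a nowhere vanishing regular differential $\varpi$ on $I$, with expansion $dq/q$. Thus $\theta f=df/\varpi$. In particular, $\theta$ preserves regularity at points of $I$, and
\begin{equation}\label{eq:thetapole}
\theta\text{ turns a pole of order }e\text{ into a pole of order }e+1\qquad(0<e<p).
\end{equation}

By the \emph{residue} of $f$ at an ordinary curve $E$ we mean the residue of $f\varpi$ at a point of $I$ above $E$. Changing the point multiplies it by a non-zero constant. In a local parameter $z$ at any place, the Cartier operator is given by
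\begin{equation}\label{eq:cartier}
\sum_ic_iz^i\,\frac{dz}z\longmapsto\sum_ic_{pi}^{1/p}z^i\,\frac{dz}z.
\end{equation}
Applying this at the cusp shows that it sends $f\varpi$ to $(f|U_p)\varpi$.

\subsection{Holomorphic modular forms}
Let $\cO$ be the localisation of the ring of integers of a number field at a prime $\mathfrak p$ above $p$. A bar denotes reduction modulo $\mathfrak p$. We use three standard results. In the first two, $p$ is allowed to divide the level.

\begin{proposition}[Sturm \cite{Stu}]\label{prop:sturm}
Let $\Phi\in\cO[[q]]$ be a holomorphic modular form of weight $\kappa$ on a congruence subgroup $\Gamma$. If $\overline\Phi\neq0$, then $\ord\overline\Phi\leq\kappa[\SL_2(\Z):\Gamma]/12$.
\end{proposition}

\begin{proposition}[{\cite[Section 12.3]{DI}}]\label{prop:diamond}
Let $\Phi\in\cO[[q]]$ be a holomorphic modular form of weight $\kappa\geq2$ on $\Gamma_1(M)$, and let $\sigma\in\Gamma_0(M)$. Then $\Phi|_\kappa\sigma\in\cO[[q]]$. Consequently, $\Phi$ reduces to zero if and only if $\Phi|_\kappa\sigma$ does.
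\end{proposition}

\begin{proposition}[Serre \cite{Ser}]\label{prop:serre}
Let $\sum b(n)q^n\in M_k$. Then $b(n)=0$ outside a set of density zero. Moreover, there are infinitely many primes $\ell$ such that $b(\ell m)=0$ for all $m$ prime to $\ell$.
\end{proposition}

\subsection{Equivariant families}
Let $N\geq1$ be prime to $p$. Let $L>1$ and $M$ be powers of $p$ with $L\mid M$, and put
\[
\Gamma(N;M):=\Gamma_1(N^2)\cap\Gamma_0(M).
\]
A family $(\Phi_a)_{a\in\Z/L\Z}$ of holomorphic modular forms of weight $\kappa$ with coefficients in $\cO$ is called \emph{equivariant} for $\Gamma(N;M)$ if
\[
\Phi_a|_\kappa\sigma=\Phi_{\alpha^2a}\qquad\text{for all }\sigma=\smat\alpha\beta\gamma\delta\in\Gamma(N;M).
\]
The following familiar device exchanges level for weight.

\begin{lemma}\label{lem:lower}
If $(\Phi_a)$ is equivariant for $\Gamma(N;pM)$ and has weight $\kappa$, then $(\Phi_a^p|U_p)$ is equivariant for $\Gamma(N;M)$ and has weight $p\kappa$. The reduction of $\Phi_a^p|U_p$ is obtained from $\overline\Phi_a$ by raising each coefficient to the $p$-th power.
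\end{lemma}

\begin{proof}
Let $\sigma=\smat\alpha\beta\gamma\delta\in\Gamma(N;M)$. For $0\leq c<p$, choose $0\leq c'<p$ with $\alpha c'\equiv\beta+c\delta\pmod p$. Since $p\mid\gamma$, the map $c\mapsto c'$ is a permutation, and
\[
\mat1c0p\sigma=\mat{\alpha+c\gamma}{*}{p\gamma}{\delta-c'\gamma}\mat1{c'}0p.
\]
The first matrix on the right lies in $\Gamma(N;pM)$, and $\alpha+c\gamma\equiv\alpha\pmod L$. Summing over $c$ gives the equivariance. The last statement follows from $(\sum c_nq^n)^p=\sum c_n^pq^{pn}$ in characteristic $p$.
\end{proof}

Taking $L=p$ and a constant family, we see that the lemma also applies to a single form. We shall also use the identity
\begin{equation}\label{eq:translate}
\mat1x01\mat\alpha\beta\gamma\delta\mat1{-y}01=\mat{\alpha+x\gamma}{\beta+x\delta-y\alpha-xy\gamma}{\gamma}{\delta-y\gamma}.
\end{equation}
With $x=y=b/N$, it shows that the substitution $\tau\mapsto\tau+b/N$ takes forms of level one to forms on $\Gamma_1(N^2)$. It also shows that this substitution takes families equivariant for $\Gamma_0(L)$ to families equivariant for $\Gamma(N;L)$.

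\section{Polar forms in arithmetic progressions}\label{sec:sections}

In this section we show that a polar form is non-zero on every progression of modulus prime to $p$. We then refine the progression by a large power of $p$ and bound the first exponents that occur.

\subsection{Isolating a pole}

\begin{lemma}\label{lem:isogeny}
Let $\mathcal Z$ be a finite non-empty set of isomorphism classes of ordinary elliptic curves over $\Fb$, and let $N$ be prime to $p$. Then there is an ordinary curve $E$ which has exactly one cyclic subgroup $C$ of order $N$ with $E/C\in\mathcal Z$.
\end{lemma}

\begin{proof}
The endomorphism ring of an ordinary curve is an order in an imaginary quadratic field. Choose $E_0\in\mathcal Z$ for which the conductor $c$ of this order is largest, and write $R_m$ for the order of conductor $m$ in $\End(E_0)\otimes\Q$.

For a prime $\ell\neq p$, the $\ell$-adic completion of the endomorphism ring of an ordinary curve is the multiplier ring of its Tate module. A lattice is locally principal over its multiplier ring when that ring is a quadratic order. Hence, for each $\ell\mid N$, we may identify the Tate module of $E_0$ with $R_c\otimes\Z_\ell$. The sublattices $R_{cN}\otimes\Z_\ell$ define an isogeny $E\to E_0$. Its kernel $C_0\cong R_c/R_{cN}$ is cyclic of order $N$, and $\End(E)=R_{cN}$.

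Now let $C\subset E$ be cyclic of order $N$ with $E/C\in\mathcal Z$, and write $\End(E/C)=R_{c'}$. Composing with the quotient map and its dual gives $NR_{c'}\subset R_{cN}$, so that $c\mid c'$. By the choice of $E_0$ we get $c'=c$. Thus for each $\ell\mid N$, the Tate module of $E/C$ is an $R_c$-module containing $1$, and so it contains $R_c\otimes\Z_\ell$. Both lattices contain $R_{cN}\otimes\Z_\ell$ with the same index, so they are equal. Hence $C=C_0$.
\end{proof}

For a prime $\ell\neq p$ and $g=\sum b(n)q^n\in\cM_k$, we put
\[
g|T_\ell:=\sum_n\left(b(\ell n)+\ell^{k-1}b(n/\ell)\right)q^n,
\]
where $b(n/\ell)=0$ if $\ell\nmid n$. We fix a monomial $h$ of weight $k$ in $E_4$ and $E_6$. Every $g\in\cM_k$ is $h$ times a rational function of $j$, and we denote the degree of this rational function by $d(g)$.

\begin{proposition}\label{prop:polar}
Let $g=\sum b(n)q^n\in\cM_k$ be polar.
\begin{enumerate}
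\item If $N\geq3$ is prime to $p$ and $r\in\Z$, then $\sum_{n\equiv r\ (\mathrm{mod}\ N)}b(n)q^n\neq0$.
\item If $\ell\neq p$ is prime, then $g|T_\ell$ is a polar element of $\cM_k$, and $d(g|T_\ell)\ll_g\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a subgroup $C\subset E$ of order prime to $p$, let $\omega_C$ be the differential on $E/C$ that pulls back to $\omega$. Let $\mathcal Z$ be the set of ordinary poles of $g$.

(1) Let $\zeta\in\Fb$ be a primitive $N$-th root of unity. Normalise $Y(N)$ so that $\Tate(q^N)$, with the basis $(q,\zeta)$, defines a point of it. Define a meromorphic form on $Y(N)$ by
\[
G(E,\omega,P_1,P_2):=\frac1N\sum_{c\ (\mathrm{mod}\ N)}\zeta^{-rc}\,g(E/C_c,\omega_{C_c}),\qquad C_c:=\langle P_1+cP_2\rangle.
\]
The quotient of $\Tate(q^N)$ by $\langle\zeta^cq\rangle$ is $\Tate(\zeta^cq)$. So the value of $G$ at the above point is
\[
\frac1N\sum_{c\ (\mathrm{mod}\ N)}\zeta^{-rc}g(\zeta^cq)=\sum_{n\equiv r\ (\mathrm{mod}\ N)}b(n)q^n.
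\]
As $Y(N)$ is connected, it is enough to prove that $G$ is not identically zero.

Suppose that $\mathcal Z\neq\emptyset$. Take $E$ and $C$ from Lemma \ref{lem:isogeny}, and choose a basis $(P_1,P_2)$ with the prescribed Weil pairing and $C=\langle P_1\rangle$. The subgroups $C_c$ are distinct. Hence at this point the term $c=0$ has a pole and all other terms are regular, so $G$ has a pole.

Suppose instead that $g$ has a pole of order $e$ at the cusp. Evaluate $G$ at $\Tate(q^N)$ with the basis $(\zeta,q^{-1})$, which has the same Weil pairing. The quotient by $C_c$ is a Tate curve whose parameter has order $|C_c\cap\mu_N|^2$ in $q$. We have $C_c=\mu_N$ only for $c=0$. So the term $c=0$ has a pole of order $eN^2$ and the other terms have poles of smaller order. Again $G\neq0$.

(2) Write $g=\overline F/\overline H$, where $F$ and $H$ are forms of weights $k+w$ and $w$ with integer coefficients. Put $F_c=F(\frac{\tau+c}\ell)$ and $H_c=H(\frac{\tau+c}\ell)$ for $0\leq c<\ell$. Then
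\[
\ell^kF(\ell\tau)\prod_cH_c+H(\ell\tau)\sum_cF_c\prod_{c'\neq c}H_{c'}\qquad\text{and}\qquad H(\ell\tau)\prod_cH_c
\]
are holomorphic forms of level one with integer coefficients, of weights $k+(\ell+1)w$ and $(\ell+1)w$. The second has non-zero reduction, and the quotient of the reductions is $\ell\cdot g|T_\ell$. Hence $g|T_\ell\in\cM_k$ and $d(g|T_\ell)\ll_g\ell$.

If $g$ has a pole of order $e$ at the cusp, then $g|T_\ell$ has one of order $\ell e$. If $\mathcal Z\neq\emptyset$, we use the formula
\[
(g|T_\ell)(E,\omega)=\frac1\ell\sum_{|C|=\ell}g(E/C,\omega_C).
\]
At the curve given by Lemma \ref{lem:isogeny} with $N=\ell$, exactly one term has a pole.
\end{proof}

\subsection{Lifting the restrictions modulo a power of $p$}
Let $L=p^m$ with $m\geq1$. For $a\in\Z/L\Z$ we define
\[
\pi_a\Big(\sum_nb(n)q^n\Big):=\sum_{n\equiv a\ (\mathrm{mod}\ L)}b(n)q^n.
\]
In characteristic $p$, an $L$-th power is a series in $q^L$, so $\pi_a$ commutes with multiplication by $L$-th powers. This will reduce the study of $\pi_a$ on $\cM_k$ to its effect on the holomorphic forms
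\[
\Theta_i:=h\,j^i\Delta^L\in\F_p[[q]]\qquad(0\leq i<L).
\]

\begin{lemma}\label{lem:lift}
There is an integer $\kappa\leq(k+12+12p)L$ with the following property. For each $0\leq i<L$ there is a family $(\Phi_{i,a})_a$ of weight $\kappa$ with integer coefficients, equivariant for $\Gamma_0(L)$, such that $\overline\Phi_{i,a}=\pi_a\Theta_i$ for all $a$.
\end{lemma}

\begin{proof}
Let $\phi$ be a holomorphic form of level one and weight $w$ with integer coefficients. Let $0\leq\nu<m$ and put $L'=L/p^\nu$. The part of $\phi$ with exponents $a'$ modulo $L'$ is
\[
\phi_{a'}(\tau)=\frac1{L'}\sum_{c\ (\mathrm{mod}\ L')}e^{-2\pi ia'c/L'}\phi\left(\tau+\frac c{L'}\right).
\]
If $\sigma=\smat\alpha\beta\gamma\delta\in\Gamma_0(L'^2)$, then the matrix \eqref{eq:translate} with $x=c/L'$ and $y=c\delta^2/L'$ is integral. Hence $\phi_{a'}|_w\sigma=\phi_{\alpha^2a'}$.

Now $\pi_a(\phi(p^\nu\tau))$ equals $\phi_{a/p^\nu}(p^\nu\tau)$ if $p^\nu\mid a$, and is zero otherwise. These forms are therefore equivariant for $\Gamma_0(p^\nu L'^2)=\Gamma_0(LL')$. We apply Lemma \ref{lem:lower} a total of $m-\nu$ times. The result is a family of weight $wL/p^\nu$ with integer coefficients, equivariant for $\Gamma_0(L)$, whose reductions are the series $\pi_a\big(\overline\phi(q^{p^\nu})\big)$.

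If $(\Phi_a)$ and $(\Phi'_a)$ are equivariant families lifting the series $\pi_a\psi$ and $\pi_a\psi'$, then the forms
\[
\sum_{a_1+a_2=a}\Phi_{a_1}\Phi'_{a_2}
\]
are equivariant and lift the series $\pi_a(\psi\psi')$. Write $i=\sum_{\nu<m}i_\nu p^\nu$ in base $p$. In $\F_p[[q]]$ we have
\[
\Theta_i=h\Delta\cdot E_4^{3i}\Delta^{L-1-i}=h\Delta\prod_{\nu<m}\left(E_4^{3i_\nu}\Delta^{p-1-i_\nu}\right)\left(q^{p^\nu}\right).
\]
Multiplying the families attached to these factors gives the required family. Its weight is
\[
\kappa=(k+12)L+12(p-1)\sum_{\nu<m}\frac L{p^\nu}\leq(k+12+12p)L,
\]
which does not depend on $i$.
\end{proof}

\subsection{The norm estimate}
Let $t=p^sN$, where $s\geq1$ and $N\geq3$ is prime to $p$. We call a power $L$ of $p$ \emph{admissible} if $p^s\mid L$ and $L\equiv1\pmod N$. The admissible powers form an infinite geometric progression.

\begin{proposition}\label{prop:norm}
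There are constants $c_0,C_0>0$, depending only on $p$, $k$, and $t$, with the following property. Let $r$ be prime to $p$, and let $g=\sum b(n)q^n\in\cM_k$ be a polar form whose exponents all lie in the square class of $r$. Then for every admissible $L$ there are at least $c_0L$ integers $n$ such that
\[
n\equiv r\pmod t,\qquad n\leq C_0L\left(L+d(g)\right),\qquad b(n)\neq0.
\]
\end{proposition}

\begin{proof}
Put $d=d(g)$ and $L=p^m$. Let $\cO$ be the localisation of $\Z[e^{2\pi i/N}]$ at a prime above $p$, and let $\zeta$ be the reduction of $e^{2\pi i/N}$. Since $L\equiv1\pmod N$, we have $x^L=x$ for all $x$ in the residue field $\F_p(\zeta)$.

We first move the poles of $g$ into $L$-th powers. Write $g=hU(j)/V(j)$, where $U,V\in\F_p[x]$ have degree at most $d$. There are polynomials $U_i\in\F_p[x]$ of degree at most $d$ with $UV^{L-1}=\sum_{i<L}x^iU_i^L$. Hence
\begin{equation}\label{eq:decomp}
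g=\sum_{0\leq i<L}\left(\frac{A_i}B\right)^L\Theta_i,
\end{equation}
where $A_i:=\Delta^dU_i(j)\in M_{12d}$ and $B:=\Delta^{d+1}V(j)\in M_{12d+12}$. Put
\[
G:=\sum_{n\equiv r\ (\mathrm{mod}\ N)}b(n)q^n=\frac1N\sum_{c\ (\mathrm{mod}\ N)}\zeta^{-rc}g(\zeta^cq),\qquad D:=\prod_{c\ (\mathrm{mod}\ N)}B(\zeta^cq).
\]
Choose forms $\widetilde A_i$ and $\widetilde B$ with integer coefficients which lift $A_i$ and $B$, and set
\[
Y_{c,i}(\tau):=\widetilde A_i\left(\tau+\frac cN\right)\prod_{c'\neq c}\widetilde B\left(\tau+\frac{c'}N\right).
\]
These are forms on $\Gamma_1(N^2)$ with coefficients in $\cO$, of a common weight $w\leq12N(d+1)$. With the families of Lemma \ref{lem:lift}, define
\[
\Phi_{c,i,a}(\tau):=\frac{e^{-2\pi\sqrt{-1}\,rc/N}}N\,\Phi_{i,a}\left(\tau+\frac cN\right),\qquad\Psi_a:=\sum_{c,i}Y_{c,i}^L\,\Phi_{c,i,a}.
\]
The families $(\Phi_{c,i,a})_a$ and $(\Psi_a)_a$ are equivariant for $\Gamma(N;L)$. By \eqref{eq:decomp}, we have
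\begin{equation}\label{eq:Psi}
\overline\Psi_a=D^L\,\pi_aG.
\end{equation}

Next we show that $\overline\Psi_{u^2r}\neq0$ for every $u\in(\Z/L\Z)^\times$. By Proposition \ref{prop:polar} (1) we have $G\neq0$. All exponents of $G$ lie in the square class of $r$, so by \eqref{eq:Psi} the claim holds for at least one $u$. Every unit modulo $L$ is the upper left entry of a matrix in $\Gamma(N;L)$, so this group permutes the forms $\Psi_{u^2r}$ transitively. They are forms on $\Gamma_1(N^2L)$, and Proposition \ref{prop:diamond} gives the claim for all $u$.

We now take the norm. For indeterminates $X_{c,i}$, expand
\[
\prod_{u\in(\Z/L\Z)^\times}\Big(\sum_{c,i}X_{c,i}\,\Phi_{c,i,u^2r}\Big)=\sum_\mu R_\mu\,\mu(X_{c,i}),
\]
where $\mu$ runs over the monomials of degree $\varphi(L)$. By equivariance, each $R_\mu$ is a form of weight $\kappa\varphi(L)$ on $\Gamma(N;L)$ with coefficients in $\cO$. Apply the operation $R\mapsto R^p|U_p$ to it $m$ times. By Lemma \ref{lem:lower}, this gives a form $R'_\mu$ of weight $\kappa\varphi(L)L$ on $\Gamma(N;p)$. It has the same reduction as $R_\mu$, because $x^L=x$ in the residue field.

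The forms $Y_{c,i}$ already have level $N^2$, so their weight does not have to be increased. Thus
\[
\sum_\mu R'_\mu\,\mu\left(Y_{c,i}^L\right)
\]
is a holomorphic form of weight $\varphi(L)L(\kappa+w)$ on the fixed group $\Gamma(N;p)$. Its reduction is $\prod_u\overline\Psi_{u^2r}$, which is non-zero. Proposition \ref{prop:sturm} now gives
\begin{equation}\label{eq:sum}
\sum_{u\in(\Z/L\Z)^\times}\ord\overline\Psi_{u^2r}\leq CL^2(L+d),
\end{equation}
where $C$ depends only on $p$, $k$, and $N$.

All terms in \eqref{eq:sum} are non-negative. There are $L/p^s$ units $u$ with $u\equiv1\pmod{p^s}$, and so at least half of them satisfy
\[
\ord\overline\Psi_{u^2r}\leq2p^sCL(L+d).
\]
For such $u$, let $n_u:=\ord\pi_{u^2r}G$. Since $\ord D\geq0$, \eqref{eq:Psi} shows that $n_u$ obeys the same upper bound. Moreover $b(n_u)\neq0$ and $n_u\equiv r\pmod t$. Finally, $n_u\equiv u^2r\pmod L$, so each value of $n_u$ arises from at most four $u$. The proposition follows with $c_0=1/(8p^s)$ and $C_0=2p^sC$.
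\end{proof}

\section{Ramanujan-type congruences}\label{sec:proofs}

We can now prove the three theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $n_0\in\cS$ with $n_0\equiv r\pmod t$, and write $n_0=p^vr'$ with $p\nmid r'$. Put $t':=120pt$, so that $8p\mid t'$ when $p$ is odd, $8\mid t'$ in all cases, and the part of $t'$ prime to $p$ is at least $3$. If $n\equiv r'\pmod{t'}$, then $p^vn\in\cS$ and $p^vn\equiv r\pmod t$. Write $g:=f_\cS=\sum b(n)q^n$, which lies in $\cM_k$ by Lemma \ref{lem:stable}, and put $\cN(X):=\cN_g(X;r',t')$. Then
\begin{equation}\label{eq:compare}
\cN_f(p^vX;r,t)\geq\cN(X).
\end{equation}

(1) Suppose that $g$ is polar, and let $L$ be admissible for $t'$. The series $g$ has only finitely many negative exponents, so Proposition \ref{prop:norm} gives $\cN(2C_0L^2)\gg L$ for large $L$. The admissible powers form a geometric progression. Hence $\cN(X)\gg\sqrt X$ for all large $X$, and the first bound follows from \eqref{eq:compare}.

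For the second bound, let $L$ be the least admissible power with $L\geq Z$, so that $L\ll Z$. Let $\ell\equiv1\pmod{t'}$ be a prime in $[L,2L]$. There are $\gg L/\log L$ such primes. The exponents of $g|T_\ell$ lie in the square class of $r'$, and by Proposition \ref{prop:polar} (2) this form is polar with $d(g|T_\ell)\ll L$. By Proposition \ref{prop:norm}, there is a constant $C_1\geq1$, independent of $\ell$ and $L$, such that
\begin{equation}\label{eq:hecke}
b(\ell n)+b(n/\ell)\neq0
\end{equation}
for at least $c_0L$ integers $n\leq C_1L^2$ with $n\equiv r'\pmod{t'}$.

If $\cN(C_1L)\geq c_0L/4$, then the second bound holds with $X=p^vC_1L$. So assume that $\cN(C_1L)<c_0L/4$. If one of the integers $n$ in \eqref{eq:hecke} has $b(n/\ell)\neq0$, then $n/\ell\leq C_1L$ and $n/\ell\equiv r'\pmod{t'}$. This happens for at most $c_0L/4+O(1)$ values of $n$. For large $L$, at least $c_0L/2$ values of $n$ therefore satisfy $b(\ell n)\neq0$.

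The resulting integers $\ell n$ are congruent to $r'$ modulo $t'$ and are at most $2C_1L^3$. For large $L$ they are positive, and each has at most three prime factors in $[L,2L]$. Summing over $\ell$, we obtain
\[
\cN(2C_1L^3)\gg\frac{L^2}{\log L},
\]
and the second bound holds with $X=2p^vC_1L^3$. In both cases $X\in[Z,Z^4]$ when $Z$ is large.

(2) Suppose that $g$ is not polar. Then $g\in M_{k'}$ for some $k'$, and Proposition \ref{prop:serre} gives the density statement. It also gives a prime $\ell\nmid t'$ such that $b(n)=0$ whenever $n\equiv\ell\pmod{\ell^2}$. The integers $p^vn$ with $n\equiv r'\pmod{t'}$ and $n\equiv\ell\pmod{\ell^2}$ form the required subprogression.
\end{proof}

\begin{remark}
If $g$ has many non-zero coefficients up to $C_1L$, then the terms $b(n/\ell)$ alone could account for \eqref{eq:hecke}, and we learn nothing about the coefficients near $L^3$. This is why the argument does not give the exponent $2/3$ for every $X$.
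\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:res}]
(1) Let $x$ be a point of $I$ above the given pole. By \eqref{eq:cartier}, the form $f|U_p^v$ has a simple pole at $x$ for every $v\geq1$. So for every $v\geq0$, the form $g:=f|U_p^v$ has a pole at $x$ of some order $e$ with $1\leq e\leq\frac{p-1}2$.

Let $\cS=\{p^vn:(\frac np)=\varepsilon\}$. By \eqref{eq:fS} and the identity $\theta^p=\theta$, we have
\[
2\,\theta f_\cS=\theta g+\varepsilon\,\theta^{\frac{p+1}2}g.
\]
Since $e+\frac{p+1}2\leq p$, it follows from \eqref{eq:thetapole} that the two terms on the right have poles at $x$ of the distinct orders $e+1$ and $e+\frac{p+1}2$. Hence $f_\cS$ has a pole at $x$. Thus $f_\cS$ is polar for every square class. Every progression meets some square class, so Theorem \ref{thm:main} (1) applies.

(2) By \eqref{eq:cartier}, for large $v$ the form $f|U_p^v$ has at most simple poles on $I$. Its residues vanish, so it is regular on $I$. For large $v$ it also has no negative exponents. By \eqref{eq:fS}, the form $f_\cS$ is then not polar for either square class $\cS$ of valuation $v$, and Theorem \ref{thm:main} (2) applies.
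\end{proof}

\begin{remark}
The bound $\frac{p-1}2$ in Theorem \ref{thm:res} is sharp. If $f$ has a simple pole at an ordinary curve, then $f-\theta^{(p-1)/2}f$ has a pole of order $\frac{p+1}2$ there with the same residue. Its coefficients vanish at all quadratic residues modulo $p$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:eis}]
For $p\leq3$ every series in the table is congruent to $1$. So let $p\geq5$. Recall that $j=0$ is ordinary exactly when $p\equiv1\pmod3$, and that $j=1728$ is ordinary exactly when $p\equiv1\pmod4$.

The only pole of $1/E_4$ and of $E_6/E_4$ is a simple pole at $j=0$. The only pole of $1/E_6$ and of $E_4/E_6$ is a simple pole at $j=1728$. The second and third rows of the table thus follow from Theorem \ref{thm:res}.

Let $A,B\in\F_p[E_4,E_6]$ be the isobaric polynomials that represent $E_{p-1}$ and $E_{p+1}$, so that $E_2\equiv B/A$. If $p\equiv1\pmod3$, then the weight of $B$ is not divisible by $6$, and so $E_4\mid B$. If $p\equiv1\pmod4$, then it is not divisible by $4$, and so $E_6\mid B$. Hence the three series in the last row have no ordinary pole for any $p$, and Theorem \ref{thm:res} (2) applies.

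It remains to treat $1/E_2\equiv A/B$. Let $\partial$ be the derivation of $\F_p[E_4,E_6]$ with $\partial E_4=-4E_6$ and $\partial E_6=-6E_4^2$. By \cite[Section 3]{SwD}, the polynomials $A$ and $B$ are coprime and
\[
\partial B=-E_4A.
\]
A repeated factor of $B$ divides $\partial B$, so it can only be $E_4$. Also $\Delta\nmid B$, because the $q$-expansion of $B$ has constant term $1$. Therefore every irreducible factor of $B$ over $\Fb$ other than $E_4$ gives a simple pole of $A/B$ at an ordinary curve. By Theorem \ref{thm:res} (1), there is no congruence unless $B=E_4^i$ with $4i=p+1$. In that case the displayed identity gives $A=E_4^{i-2}E_6$, and coprimality forces $i=2$, that is, $p=7$.

Finally, modulo $7$ we have $E_6\equiv1$ and $E_2\equiv E_4^2$. Ramanujan's identity $3\theta E_4=E_2E_4-E_6$ then yields
\[
\frac1{E_2}\equiv E_4+3\,\theta\left(\frac1{E_4}\right)\pmod7.
\]
So the coefficients of $1/E_2$ satisfy
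\[
a(7n)\equiv240\,\sigma_3(n)\equiv2\sum_{d\mid n}\left(\frac d7\right)\pmod7\qquad(n\geq1).
\]
If $(\frac n7)=-1$, then the terms $d$ and $n/d$ cancel. In particular, $a(49n+21)\equiv0\pmod7$ for all $n$.
\end{proof}

\end{document}
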